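\documentclass{article}

\title{\LARGE \textbf{A Short Proof of Two Bounds on a Longest Cycle $C$ \\ via Paths and Cycles of $G-C$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a longest cycle in a graph $G$ of minimum degree $\delta$, and let $\overline{p}$ and $\overline{c}$ be the greatest lengths of a path and of a cycle in $G-C$. We give a short self-contained proof of both of Nikoghosyan's bounds: (1) $|C|\geq(\overline{p}+2)(\delta-\overline{p})$ and (2) $|C|\geq(\overline{c}+1)(\delta-\overline{c}+1)$. It consists of one greedy construction in $G-C$ and one double count on $C$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a subgraph $C$ of a graph $G$, the graph $G-C$ is obtained by deleting the vertices of $C$. The length $|Q|$ of a path or a cycle $Q$ is its number of edges. As in [4], a single vertex also counts as a cycle of length 1, and a single edge (traversed in both directions) as a cycle of length 2.

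Let $\delta$ be the minimum degree of $G$. Given a longest cycle $C$ of $G$, write $\overline{p}$ for the length of a longest path in $G-C$ and $\overline{c}$ for the length of a longest cycle in $G-C$, with $\overline{p}=-1$ and $\overline{c}=0$ when $G-C$ has no vertices. The following two results are due to Nikoghosyan [4].\\

\noindent\textbf{Theorem 1}. Every longest cycle $C$ of $G$ satisfies $|C|\geq(\overline{p}+2)(\delta-\overline{p})$.\\

\noindent\textbf{Theorem 2}. Every longest cycle $C$ of $G$ satisfies $|C|\geq(\overline{c}+1)(\delta-\overline{c}+1)$.\\

For $1\leq\kappa\leq\delta$, the join of $K_\kappa$ with $\kappa+1$ disjoint copies of $K_{\delta-\kappa+1}$ attains equality in both.

Each bound has the form $(k+1)(\delta-k+1)$, where $k$ is the number of vertices of a longest path or a longest cycle $M$ of $G-C$. The proof in [4] grows an extremal family of disjoint paths from the vertices of $M$ and estimates the \emph{sum} of the degrees of their tips in $G-C$. Most of the work lies in this estimate. Tips of large degree must be compensated by other tips, and for Theorem 2 this takes a second extremal choice, path rotations and several cases. Hu and Liu [2] recently adapted the method to obtain local refinements, again with an optimal path family and, for cycles, rotations. Ma, Ning and Zhao [3] select a set of small total degree by depth-first search.

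In this paper we avoid the degree sum. The new observation is that a tip of degree less than $k$ can be counted twice, for its own position on $M$ and for the next one. It is then enough to have such a tip at each end of $M$ and at one of any two consecutive positions. The degrees of the other tips are irrelevant, so nothing has to be compensated and the paths can be chosen greedily.

The remaining ingredients are known. The path families, the comparison of segments of $C$ with paths between tips, and the idea of Claim 1 below come from [4]. The use of first and last neighbors in Lemma 1 appears in [3, Lemma 3.1] and [2, Lemma 4.1]. Claim 2 is a variant of the crossing argument of Dirac [1] and Ore [5], and Lemma 3 uses the standard device of adding a vertex adjacent to all others. Everything we need is proved here.

\section{Terminology}

For a vertex $v$ of a graph $H$, let $N_H(v)$ be its set of neighbors in $H$ and let $d_H(v)=|N_H(v)|$. If $Q$ is a path or a cycle with a given orientation, then $u\overrightarrow{Q}v$ is its segment from $u$ to $v$, and $v\overleftarrow{Q}u$ is that segment read backwards. The vertex following $u$ on $Q$ is $u^+$. A path may consist of one vertex. A matching between disjoint vertex sets $A$ and $B$ is \emph{maximal} if no further edge between $A$ and $B$ can be added to it.

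\section{Special definitions}

Let $L=v_1\ldots v_k$ be a path on $k\geq1$ vertices in a graph $H$. The first notion is taken from [4].\\

\noindent\textbf{Definition 1} $\{$spreading; tip$\}$. A \emph{spreading} of $L$ in $H$ consists of vertex disjoint paths $Q_1,\ldots,Q_k$ of $H$, where $Q_i$ starts at $v_i$. The last vertex $w_i$ of $Q_i$, possibly $v_i$ itself, is its \emph{tip}.\\

\noindent\textbf{Definition 2} $\{$light tip; good spreading$\}$. A tip $w_i$ is \emph{light} if $d_H(w_i)\leq k-1$. A spreading is \emph{good} if $w_1$ and $w_k$ are light and, for each $i<k$, at least one of $w_i,w_{i+1}$ is light.

\section{Preliminaries}

\textbf{Lemma 1}. Let $C$ be a longest cycle of $G$. If some path on $k$ vertices in $G-C$ has a good spreading in $G-C$, then $|C|\geq(k+1)(\delta-k+1)$.\\

\noindent\textbf{Lemma 2}. If $v_1\ldots v_kv_1$ is a longest cycle of a graph $H$, then the path $v_1\ldots v_k$ has a good spreading in $H$.\\

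\noindent\textbf{Lemma 3}. If $v_1\ldots v_k$ is a longest path of a graph $H$, then it has a good spreading in $H$.

\section{Proofs}

\textbf{Proof of Lemma 1}. Each light tip has at least $\delta-k+1$ neighbors on $C$, and we may assume that this number is positive. Let $\xi_1,\ldots,\xi_t$ be the vertices of $C$ adjacent to some tip, in cyclic order (indices mod $t$). Let $a_s$ and $b_s$ be the least and the greatest $i$ such that $\xi_s$ is adjacent to $w_i$.

Any tips $w_i,w_j$ are joined in $G-C$ by a path of length at least $|i-j|$: for $i<j$ take $w_i\overleftarrow{Q}_iv_iv_{i+1}\ldots v_j\overrightarrow{Q}_jw_j$, and for $i=j$ take the single vertex. If $t\geq2$, we can replace $\xi_s\overrightarrow{C}\xi_{s+1}$ by a detour along such a path from $w_{b_s}$ to $w_{a_{s+1}}$. Since $C$ is longest,
$$
|\xi_s\overrightarrow{C}\xi_{s+1}|\geq b_s-a_{s+1}+2 \qquad (s=1,\ldots,t).
$$
Summing around $C$ gives
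$$
|C|\geq\sum_{s=1}^t(b_s-a_s+2). \eqno(1)
$$
This holds also for $t=1$, because $\xi_1$ closes the path from $w_{a_1}$ to $w_{b_1}$ into a cycle of length at least $b_1-a_1+2$.

The term $b_s-a_s+2$ is the number of integers in the interval $I_s=[a_s,b_s+1]$. Let $j\in\{1,\ldots,k+1\}$. As the spreading is good, there is a light tip $w_i$ with $j\in\{i,i+1\}$. For every neighbor $\xi_s$ of $w_i$ we have $a_s\leq i\leq b_s$, and so $j\in I_s$. Thus each of the $k+1$ values of $j$ lies in $I_s$ for at least $\delta-k+1$ indices $s$, and (1) gives the required bound. \quad $\Delta$\\

\noindent\textbf{Proof of Lemma 2}. If $k=1$, then $H$ has no edges and $Q_1=v_1$ will do. Let $k\geq2$, and put $M=v_1\ldots v_kv_1$ and $R=V(H)-V(M)$. The vertices $v_1$ and $v_k$ have no common neighbor in $R$, since it could be inserted into $M$. So those of $v_1,v_k$ that have a neighbor in $R$ can be matched into $R$. Extend this to a maximal matching $F$ between $V(M)$ and $R$.

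The edges of $F$ and the unmatched vertices of $M$ form a spreading. As long as some tip has a neighbor lying on none of the $k$ paths, prolong its path to that neighbor. Let $Q_1,\ldots,Q_k$ be the final spreading, so that every neighbor of a tip lies on one of these paths. If $v_i$ is unmatched, then all its neighbors in $R$ are matched, by the maximality of $F$; in particular $w_i=v_i$.\\

\textbf{Claim 1}. If $v_i$ is matched, then $w_i$ is light.\\

Proof. Put $w=w_i$, $n_j=|N_H(w)\cap V(Q_j)|$ and $J=\{j\,|\,n_j>0\}$. Then $w\in R$, $i\in J$ and $d_H(w)=\sum_{j\in J}n_j$. If $J=\{i\}$, then the edge from $w$ to its first neighbor on $Q_i$ closes a cycle through $w$ and all its neighbors, so $d_H(w)+1\leq k$.

Let $|J|\geq2$. For $j\in J$, follow $Q_j$ from $v_j$ to the last neighbor of $w$ on $Q_j$ and then step to $w$. This gives a path $P_j$ of length at least $n_j$ which meets $M$ only in $v_j$, and two such paths share only $w$. The vertices $v_j$ $(j\in J)$ cut $M$ into $|J|$ segments. A segment with ends $v_j,v_l$ can be replaced by $P_j\cup P_l$, so it has length at least $n_j+n_l$. Summing over the segments, we get $k\geq2d_H(w)>d_H(w)$. \quad $\Delta$\\

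\textbf{Claim 2}. Of two consecutive unmatched vertices of $M$, at least one is light.\\

Proof. Choose the orientation of $M$ so that these vertices are $v$ and $v^+$, where $v$ has $r$ neighbors in $R$ and $v^+$ has at most $r$. Each neighbor $y\in R$ of $v$ is matched to some $u\in V(M)-\{v,v^+\}$. Then $u^+$ is not adjacent to $v^+$, since otherwise
$$
vyu\overleftarrow{M}v^+u^+\overrightarrow{M}v
$$
would be a cycle of length $k+1$. The $r$ vertices $u^+$ obtained in this way are distinct and differ from $v^+$. Hence $v^+$ has at most $k-1-r$ neighbors on $M$, and $d_H(v^+)\leq k-1$. \quad $\Delta$\\

By Claims 1 and 2, one of $w_i,w_{i+1}$ is light for each $i<k$. Finally, let $i\in\{1,k\}$. If $v_i$ is matched, then $w_i$ is light by Claim 1. If not, then by the choice of $F$ all neighbors of $w_i=v_i$ lie on $M$, and again $w_i$ is light. \quad $\Delta$\\

\noindent\textbf{Proof of Lemma 3}. Form $H'$ by joining a new vertex $z$ to all vertices of $H$. Then $v_1\ldots v_kzv_1$ is a longest cycle of $H'$, since deleting one vertex from a longer cycle ($z$, if present) would leave a path of $H$ on more than $k$ vertices. By Lemma 2, the path $v_1\ldots v_kz$ has a good spreading $Q_1,\ldots,Q_{k+1}$ in $H'$. As $z$ lies on $Q_{k+1}$, the paths $Q_1,\ldots,Q_k$ form a spreading of $v_1\ldots v_k$ in $H$. Its light tips stay light, because $d_{H'}(w_i)\leq k$ means $d_H(w_i)\leq k-1$. It remains to check $w_k$. All neighbors of $v_k$ in $H$ lie on the longest path $v_1\ldots v_k$, so $w_k=v_k$ and this tip is light. \quad $\Delta$\\

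\noindent\textbf{Proof of Theorem 1}. If $G-C$ has no vertices, then $|C|=|V(G)|\geq\delta+1$, as claimed. Otherwise apply Lemma 3 to $H=G-C$, and then Lemma 1 with $k=\overline{p}+1$. \quad $\Delta$\\

\noindent\textbf{Proof of Theorem 2}. If $G-C$ has no vertices, the claim is again $|C|\geq\delta+1$. Otherwise apply Lemma 2 to $H=G-C$, and then Lemma 1 with $k=\overline{c}$. \quad $\Delta$

\end{document}
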